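\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\renewcommand{\o}{\mathfrak o}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\b}{\mathfrak b}
\newcommand{\w}{{\sf w}_0}
\newcommand{\n}{{\sf n}}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The local coefficient for pairs via the Kirillov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

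\begin{abstract}
We give a short local proof of Shahidi's identity between the local coefficient and the Rankin-Selberg $\gamma$-factor of two supercuspidal representations of $GL_n(F)$, and hence of his formula for the Plancherel constant. The argument rests on the Kirillov model and Fourier inversion, and it treats all pairs at once. We also recover the formulas that Jo and Krishnamurthy obtained from types and covers for pairs with a common endo-class.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\o_F$ and a residue field of $q$ elements. Let $\psi$ be a non-trivial additive character of $F$. All Haar measures below are built from the $\psi$-self-dual measure on $F$. Let $\pi_1,\pi_2$ be irreducible supercuspidal complex representations of $GL_n(F)$, with central characters $\omega_1,\omega_2$ and contragredients $\check\pi_1,\check\pi_2$.

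Two rational functions of $q^{-s}$ are attached to this pair. The local coefficient $C_\psi(s,\pi_1\times\pi_2)$ of Shahidi \cite{Sh81} records the effect of an intertwining operator for $GL_{2n}(F)$ on Whittaker functionals. The $\gamma$-factor of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} comes from the functional equation of a family of zeta integrals on $GL_n(F)$. Shahidi \cite{Sh84} showed that
\begin{equation}\label{main}
C_\psi(s,\pi_1\times\pi_2)=\omega_2(-1)^n\,\gamma(s,\pi_1\times\check\pi_2,\psi).
\end{equation}
From this he obtained the Plancherel constant in terms of the conductor and the $L$-function of the pair:
\begin{equation}\label{plan}
\mu(s,\pi_1\times\pi_2)=q^{f(\pi_1\times\check\pi_2,\psi)}\,
\frac{L(1+s,\pi_1\times\check\pi_2)}{L(s,\pi_1\times\check\pi_2)}\,
\frac{L(1-s,\check\pi_1\times\pi_2)}{L(-s,\check\pi_1\times\pi_2)}.
\end{equation}

We know of three earlier approaches to \eqref{main}. Shahidi's is a long local calculation, valid for generic representations of any two general linear groups. Henniart and Lomel\'{\i} \cite{HL} gave a local-global proof in positive characteristic and sketched its analogue in characteristic zero. It needs a globalization theorem, together with multiplicativity and the global functional equation in both theories. Jo and Krishnamurthy \cite{JK} used types and covers, assuming that $\pi_1$ and $\pi_2$ have the same endo-class. When the cover splits, they compare the local coefficient with a formula of Paskunas and Stevens \cite{SP}. Otherwise they pass to $GL_2$ through an isomorphism of Hecke algebras. This leaves an exponent undetermined, and they identify it by a result whose proof is global.

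The purpose of this paper is to prove \eqref{main} and \eqref{plan} directly, for every supercuspidal pair and with no division into cases (Theorems \ref{thm-main} and \ref{thm-plan}). Apart from the results needed to define its two sides, the proof of \eqref{main} uses two classical properties of a supercuspidal representation: its matrix coefficients are compactly supported modulo the center, and its Kirillov model is the space of all compactly supported functions.

The idea is to apply the Rankin-Selberg functional equation to one well-chosen set of data. As Schwartz function we take $\overline\psi(x_1)$, cut off to a large lattice. As vector in $\check\pi_2$ we take the Whittaker functional of $\pi_2$, averaged over a small compact open subgroup. The Fourier transform of the Schwartz function is then concentrated near a point, so the dual zeta integral can be read off in the Kirillov model. This is Proposition \ref{prop-RS}. The zeta integral itself is, up to sign, the integral that computes $C_\psi(s,\pi_1\times\pi_2)^{-1}$ on a section supported in the big cell. This is Proposition \ref{prop-LS}.

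Several ingredients come from earlier work. Computing the inverse local coefficient on the big cell is a method of Shahidi \cite{Sh02}. Schwartz functions concentrated near a point are used in \cite{SP}. The inversion formula of Lemma \ref{lem-inv} is a special case of \cite[Lemma 4.4]{LM}, and Ichino, Lapid and Mao \cite[\S2]{ILM} unfold an integral with it, much as we do, to compute formal degrees. The closest model for the comparison as a whole is its finite field analogue, due to Soudry and Zelingher \cite{SZ}, where both factors are finite sums of products of Bessel functions.

Section \ref{sec-W} collects what we need about Whittaker functions, and Sections \ref{sec-RS} and \ref{sec-LS} contain the proof. Types appear only in Section \ref{sec-types}, on which nothing earlier depends. There we evaluate the volume factors of \cite{JK}, so as to obtain the theorems of that paper in the form in which they are stated. No result proved in \cite{JK} is used.

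\section{Whittaker Functions and the Kirillov Model}\label{sec-W}

\subsection{Notation and measures}
Put $G_k=GL_k(F)$ and let $U_k$ be its upper triangular unipotent subgroup, with character $\psi(u)=\psi(\sum_i u_{i,i+1})$. We embed $G_{k-1}$ in $G_k$ by $h\mapsto\mathrm{diag}(1,h)$. The spaces $F^k$, $M_k(F)$ and $U_k$ carry the product of the self-dual measures on their coordinates, and $G_k$ carries $|\det X|^{-k}dX$. Right translation is denoted by $R$, and a lattice means a compact open $\o_F$-submodule.

Let $e_n$ be the row $(0,\ldots,0,1)$ and $\e$ the column ${}^t(1,0,\ldots,0)$. For $g\in G_k$, put $y(g)=g^{-1}\e$. For each column $y\neq0$ choose $g_y\in G_k$ with $y(g_y)=y$. Every $g\in G_k$ is uniquely of the form $\begin{psmallmatrix}1&x\\&I_{k-1}\end{psmallmatrix}hg_y$ with $h\in G_{k-1}$. Computing the additive measure of $g^{-1}$ column by column gives $dg=|\det hg_y|\,dx\,dh\,dy$. Thus, for $\xi$ integrable or non-negative,
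\begin{equation}\label{fibre}
\int\limits_{U_k\backslash G_k}\xi(g)\,dg=\int\limits_{F^k\smallsetminus\{0\}}\ \int\limits_{U_{k-1}\backslash G_{k-1}}\xi(hg_y)\,|\det hg_y|\,dh\,dy,
\end{equation}
and the inner integral does not depend on the choice of $g_y$.

\subsection{The Kirillov model}
Let $Q$ be the stabilizer of $\e$ in $G_n$, so that $U_n\backslash Q=U_{n-1}\backslash G_{n-1}$. Let $\pi$ be an irreducible supercuspidal representation of $G_n$, with Whittaker model $\W(\pi,\psi)$.

\begin{proposition}[Gelfand-Kazhdan \cite{GK}; see also {\cite[\S5]{BZ}}]\label{prop-GK}\leavevmode
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item Restriction to $Q$ is a bijection from $\W(\pi,\psi)$ onto $\text{\rm c-Ind}_{U_n}^Q\psi$.
\item The pairing
\[
\langle W,W'\rangle=\int\limits_{U_{n-1}\backslash G_{n-1}}W(h)W'(h)\,dh
\]
is $G_n$-invariant and identifies $\W(\check\pi,\overline\psi)$ with the smooth dual of $\W(\pi,\psi)$.
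\end{enumerate}
\end{proposition}

Part (b) follows from (a). Indeed, a smooth functional $\ell$ on $\W(\pi,\psi)$ is integration against a unique $\xi_\ell\in\mathrm{Ind}_{U_n}^Q\overline\psi$, and $g\mapsto\xi_{g\ell}(1)$ is a Whittaker function of $\check\pi$ extending $\xi_\ell$. The proposition is usually stated for the stabilizer $P^1$ of $e_n$ in place of $Q$. The two versions are exchanged by $g\mapsto{\sf w}_n{}^tg^{-1}{\sf w}_n$, where ${\sf w}_n$ is the antidiagonal permutation matrix.

\begin{lemma}[cf.\ {\cite[Lemma 4.4]{LM}}]\label{lem-inv}
For $W\in\W(\pi,\psi)$ and $W'\in\W(\check\pi,\overline\psi)$,
\[
\int\limits_{U_n}\psi(u)\langle W,R(u)W'\rangle\,du=W(1)W'(1).
\]
\end{lemma}

\begin{proof}
The integrand has compact support because $\pi$ is supercuspidal. For $0\leq k\leq n-1$, put
\[
B_k(W')=\int\limits_{U_k\backslash G_k}W(g)W'(g)|\det g|^{n-1-k}dg,
\]
so that $B_{n-1}(W')=\langle W,W'\rangle$ and $B_0(W')=W(1)W'(1)$. Let $k\geq1$. By \eqref{fibre}, $B_k(W')=\int\eta(y)\,dy$, where the inner integral $\eta$ satisfies $\eta(\e)=B_{k-1}(W')$. It lies in $C_c^\infty(F^k\smallsetminus\{0\})$ by Proposition \ref{prop-GK}(a).

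Let $u_k(x)=\begin{psmallmatrix}1&x\\&I_k\end{psmallmatrix}\in G_{k+1}$. For $g\in G_k$ we have $gu_k(x)=u_k(xg^{-1})g$, hence $W'(gu_k(x))=\overline\psi(x\,y(g))W'(g)$. By Fourier inversion,
\[
\int\limits_{F^k}\psi(x_1)B_k(R(u_k(x))W')\,dx=\int\limits_{F^k}\psi(x\e)\int\limits_{F^k}\overline\psi(xy)\eta(y)\,dy\,dx=B_{k-1}(W').
\]
Write $U_n=u_{n-1}(F^{n-1})\cdots u_1(F)$ and apply this identity for $k=n-1,\ldots,1$ in turn.
\end{proof}

\section{The Rankin-Selberg Integrals}\label{sec-RS}

We first recall the results of \cite[\S2]{JPSS}. For $\Phi\in C_c^\infty(F^n)$, viewed as a function of a row, put $\widehat\Phi(y)=\int\Phi(x)\psi(xy)\,dx$, a function of a column. For $W\in\W(\pi_1,\psi)$ and $W'\in\W(\check\pi_2,\overline\psi)$, put
\begin{align*}
Z(s,W,W',\Phi)&=\int\limits_{U_n\backslash G_n}W(g)W'(g)\Phi(e_ng)|\det g|^sdg,\\
\widetilde Z(s,W,W',\Phi)&=\int\limits_{U_n\backslash G_n}W(g)W'(g)\widehat\Phi(y(g))|\det g|^{s-1}dg.
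\end{align*}
The second integral is the usual dual integral $Z(1-s,\check W,\check W',\widehat\Phi)$ after the substitution $g\mapsto{\sf w}_n{}^tg^{-1}$. The two converge absolutely for $\Re(s)\gg0$ and $\Re(s)\ll0$, respectively. They are rational in $q^{-s}$, and the $\gamma$-factor is defined by
\begin{equation}\label{fe}
\widetilde Z(s,W,W',\Phi)=\omega_2(-1)^{n-1}\gamma(s,\pi_1\times\check\pi_2,\psi)\,Z(s,W,W',\Phi).
\end{equation}
One has
\[
\gamma(s,\pi_1\times\check\pi_2,\psi)=\varepsilon(s,\pi_1\times\check\pi_2,\psi)\frac{L(1-s,\check\pi_1\times\pi_2)}{L(s,\pi_1\times\check\pi_2)},
\]
where the $\varepsilon$-factor is a constant multiple of $q^{-f(\pi_1\times\check\pi_2,\psi)s}$ for an integer $f(\pi_1\times\check\pi_2,\psi)$, and
\begin{equation}\label{eps}
\varepsilon(s,\pi_1\times\check\pi_2,\psi)\,\varepsilon(1-s,\check\pi_1\times\pi_2,\overline\psi)=1.
\end{equation}

\subsection{The dual integral}
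Wherever the dual integral converges absolutely, \eqref{fibre} gives
\begin{equation}\label{dual}
\widetilde Z(s,W,W',\Phi)=\int\limits_{F^n\smallsetminus\{0\}}\widehat\Phi(y)\int\limits_{U_{n-1}\backslash G_{n-1}}W(hg_y)W'(hg_y)|\det hg_y|^s\,dh\,dy.
\end{equation}
For a lattice $\LL$ of rows, put
\[
\Phi_\LL(x)=\overline\psi(x_1)\mathbf 1_\LL(x).
\]
Given $W_1\in\W(\pi_1,\psi)$ and $s\in\C$, Proposition \ref{prop-GK}(a) provides a unique $W_s\in\W(\pi_2,\psi)$ such that
\begin{equation}\label{Ws}
W_s(p)=W_1(p)|\det p|^s,\qquad p\in Q.
\end{equation}

\begin{proposition}\label{prop-RS}
Fix $W_1$ and $s$. If $\LL$ is large enough, then
\[
\widetilde Z(s,W_1,W',\Phi_\LL)=\langle W_s,W'\rangle\qquad\text{for all }W'\in\W(\check\pi_2,\overline\psi).
\]
\end{proposition}

\begin{proof}
Let $K_0$ be a compact open subgroup of $G_n$ fixing $W_1$ and $W_s$. The function $\widehat\Phi_\LL$ has integral $\Phi_\LL(0)=1$ and is supported on $\e+\LL^\perp$, where $\LL^\perp$ is the dual lattice. For large $\LL$ this set lies in the open set $K_0\e$, so on it we may take $g_y\in K_0$. The integrand of $\widetilde Z$ is then compactly supported modulo $U_n$, and \eqref{dual} applies. Its inner integral is
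\[
\langle W_s,R(g_y)W'\rangle=\langle R(g_y^{-1})W_s,W'\rangle=\langle W_s,W'\rangle.\qedhere
\]
\end{proof}

\section{The Local Coefficient}\label{sec-LS}

Let $P=LN$ be the standard parabolic subgroup of $G_{2n}$ with $L=G_n\times G_n$, let $\overline N$ be the opposite unipotent radical, and put
\[
\w=\begin{pmatrix}&I_n\\I_n&\end{pmatrix},\qquad\n(X)=\begin{pmatrix}I_n&X\\&I_n\end{pmatrix}.
\]
We realize $\sigma=\pi_1\times\pi_2$ on $\W(\pi_1,\psi)\otimes\W(\pi_2,\psi)$, a space of functions on $L$. Its Whittaker functional $\Omega^L$ is evaluation at the identity. The conjugate $\w(\sigma)\cong\pi_2\times\pi_1$ acts on the same space. Let $\mathcal F(s,\sigma)$ be the space of smooth vector-valued functions $f$ on $G_{2n}$ such that
\[
f\left(\begin{pmatrix}a&*\\&b\end{pmatrix}g\right)=|\det ab^{-1}|^{(s+n)/2}\,\sigma(a,b)f(g).
\]
The intertwining operator $A(s,\sigma):\mathcal F(s,\sigma)\to\mathcal F(-s,\w(\sigma))$ is
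\[
A(s,\sigma)f(g)=\int\limits_{M_n(F)}f(\w\n(X)g)\,dX.
\]
For $\Re(s)\gg0$ this integral converges weakly, that is, absolutely against every smooth functional \cite[Th\'eor\`eme IV.1.1]{Wal}.

By the results of Rodier and Casselman-Shalika \cite[\S\S1--2]{CS}, there is a unique $(U_{2n},\psi)$-equivariant functional $\Omega(s,\sigma)$ on $\mathcal F(s,\sigma)$ such that
\begin{equation}\label{jacquet}
\Omega(s,\sigma)(f)=\int\limits_{M_n(F)}\Omega^L\big(f(\w\n(Y))\big)\overline\psi(Y_{n1})\,dY
\end{equation}
whenever $f$ is supported in $P\w N$. Moreover, for any $f$, the mean $f_*$ of $\overline\psi(u)R(u)f$ over a suitable compact open subgroup $U_*$ of $U_{2n}$ is supported in $P\w N$ \cite[Lemma 2.2]{CS}. The local coefficient \cite{Sh81} is the rational function of $q^{-s}$ defined by
\begin{equation}\label{lc}
\Omega(s,\sigma)=C_\psi(s,\pi_1\times\pi_2)\;\Omega(-s,\w(\sigma))\circ A(s,\sigma).
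\end{equation}

We will truncate \eqref{jacquet} using the following form of \cite[Corollary 2.3]{CS}.

\begin{lemma}\label{lem-CS}
Let $f\in\mathcal F(s,\sigma)$. There are a compact open subgroup $\Gamma\subset U_n$ and a lattice $\Lambda_0\subset M_n(F)$ with the following property. If $\Lambda\supset\Lambda_0$ is a lattice with $\Gamma\Lambda\Gamma=\Lambda$, then $\Omega(s,\sigma)(f)$ equals the integral in \eqref{jacquet} taken over $\Lambda$.
\end{lemma}

\begin{proof}
Choose $\Gamma$ and $\Lambda_0$ so that $U_*\subset(\Gamma\times\Gamma)\n(\Lambda_0)$ and $f_*$ is supported in $P\w\n(\Lambda_0)$. Both $\Omega(s,\sigma)$ and the integral over $\Lambda$ are $\psi$-equivariant under the group $(\Gamma\times\Gamma)\n(\Lambda)$. So each takes the same value on $f$ as on $f_*$, and on $f_*$ they agree.
\end{proof}

\subsection{The local coefficient as a zeta integral}
Let $K$ be a compact open subgroup of $G_n$. By Proposition \ref{prop-GK}(b), there is a $W'_K\in\W(\check\pi_2,\overline\psi)$ such that
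\begin{equation}\label{WK}
\langle W,W'_K\rangle=\vol(K)^{-1}\int\limits_KW(k)\,dk,\qquad W\in\W(\pi_2,\psi).
\end{equation}

\begin{proposition}\label{prop-LS}
Fix $s$ with $\Re(s)\gg0$, and fix $W_1\in\W(\pi_1,\psi)$ with $W_1(1)=1$. There are arbitrarily large lattices $\LL$ such that, for all small enough $K$,
\[
C_\psi(s,\pi_1\times\pi_2)^{-1}=\omega_2(-1)\,Z(s,W_1,W'_K,\Phi_\LL).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a section on the big cell.} Take $W_2\in\W(\pi_2,\psi)$ with $W_2(1)=1$. Let $\varphi$ be the characteristic function of a lattice in $M_n(F)$ on which $\psi(X_{n1})=1$, divided by the volume of that lattice. Let $f\in\mathcal F(s,\sigma)$ be supported in $P\w N$ with $f(\w\n(X))=\varphi(X)\,W_1\otimes W_2$, and put $f'=A(s,\sigma)f$. Then $\Omega(s,\sigma)(f)=1$, so that
\[
C_\psi(s,\pi_1\times\pi_2)^{-1}=\Omega(-s,\w(\sigma))(f').
\]
For invertible $X$,
\[
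\w\n(X)\w\n(Y)=\begin{pmatrix}-X^{-1}&I_n\\&X\end{pmatrix}\w\n(X^{-1}+Y).
\]
Substituting $g=-X^{-1}$ in the integral that defines $f'$, we get the weakly convergent integral
\begin{equation}\label{Af}
f'(\w\n(Y))=\omega_2(-1)\int\limits_{G_n}\varphi(Y-g)\,R(g)W_1\otimes R(g^{-1})W_2\,|\det g|^sdg.
\end{equation}

\emph{Step 2: the truncation.} Take $\Gamma$ and $\Lambda_0$ as in Lemma \ref{lem-CS} for $f'$, with $\Lambda_0\supset\mathrm{Supp}(\varphi)$. Let $\LL\supset e_n\Lambda_0$ be any lattice with $\LL\Gamma=\LL$; there are arbitrarily large ones. Let $K$ be small enough to fix $W_1$ and $\Phi_\LL$ under right translation. Both $\Gamma$ and $K$ lie in the compact group $\mathrm{Aut}(\LL)$. Put
\[
c(g)=\langle R(g^{-1})W_2,W'_K\rangle=\langle W_2,R(g)W'_K\rangle,\qquad S=\{g\in G_n:c(g)\neq0,\ e_ng\in\LL\}.
\]
The matrix coefficient $c$ is supported in $F^\times\Sigma$ for a compact set $\Sigma\subset G_n$. The last rows of the elements of $\Sigma$ are bounded away from $0$, so $S$ is bounded in $M_n(F)$. Hence $\Gamma(\Lambda_0\cup S)\mathrm{Aut}(\LL)$ spans a lattice $\Lambda$, and
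\[
\Lambda_0\cup S\subset\Lambda,\qquad\Gamma\Lambda\Gamma=\Lambda=\Lambda K,\qquad e_n\Lambda\subset\LL.
\]
By Lemma \ref{lem-CS}, $C_\psi(s,\pi_1\times\pi_2)^{-1}=\Omega^L(T)$, where $T=\int_\Lambda f'(\w\n(Y))\overline\psi(Y_{n1})\,dY$. This integral is a finite sum, and \eqref{Af} gives
\begin{equation}\label{T}
T=\omega_2(-1)\int\limits_{G_n\cap\Lambda}\Phi_\LL(e_ng)\,R(g)W_1\otimes R(g^{-1})W_2\,|\det g|^sdg.
\end{equation}

\emph{Step 3: unfolding.} The functional $\Omega^L$ need not be smooth, so we replace it before applying it to \eqref{T}. The substitution $g\mapsto gk$ shows that $T$ is fixed by $1\times K$. The vectors $R(g)W_1$ with $g\in F^\times\Sigma$ span a finite dimensional space. Choose a compact open subgroup $K_1$ that fixes all of them and such that $K_1\times1$ fixes $T$. The mean over $K_1\times K$ is a smooth functional. It sends $T$ to $\Omega^L(T)$, and $R(g)W_1\otimes R(g^{-1})W_2$ to $W_1(g)c(g)$. Since $S\subset\Lambda$, the condition $g\in\Lambda$ can now be dropped:
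\[
\Omega^L(T)=\omega_2(-1)\int\limits_{G_n}\Phi_\LL(e_ng)W_1(g)c(g)|\det g|^sdg.
\]
This integral converges absolutely, so we may integrate over $U_n$ first. By Lemma \ref{lem-inv},
\[
\int\limits_{U_n}\psi(u)c(ug)\,du=W_2(1)W'_K(g)=W'_K(g),
\]
and the proposition follows.
\end{proof}

\begin{theorem}\label{thm-main}
For any irreducible supercuspidal representations $\pi_1,\pi_2$ of $GL_n(F)$,
\[
C_\psi(s,\pi_1\times\pi_2)=\omega_2(-1)^n\gamma(s,\pi_1\times\check\pi_2,\psi).
\]
\end{theorem}

\begin{proof}
Both sides are rational in $q^{-s}$, so we may fix $s$ with $\Re(s)\gg0$. Take $W_1$ with $W_1(1)=1$, and a lattice $\LL$ for which Propositions \ref{prop-RS} and \ref{prop-LS} both hold. Then take $K$ as in Proposition \ref{prop-LS} and small enough to fix $W_s$. By \eqref{WK} and \eqref{Ws},
\[
\widetilde Z(s,W_1,W'_K,\Phi_\LL)=\langle W_s,W'_K\rangle=W_s(1)=1.
\]
So the functional equation \eqref{fe} reads $1=\omega_2(-1)^n\gamma(s,\pi_1\times\check\pi_2,\psi)\,C_\psi(s,\pi_1\times\pi_2)^{-1}$.
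\end{proof}

\subsection{The Plancherel constant}
This is the rational function defined by
\[
A(-s,\w(\sigma))\circ A(s,\sigma)=\mu(s,\pi_1\times\pi_2)^{-1}.
\]
It is inversely proportional to the product $dn\otimes d\overline n$ of the measures used in the two operators. Hence at most one such product can satisfy \eqref{plan}.

Interchanging $W$ with $W'$ and $\psi$ with $\overline\psi$ leaves $Z$ unchanged and multiplies $\widetilde Z$ by $\omega_1\omega_2(-1)$. Therefore $L(s,\check\pi_2\times\pi_1)=L(s,\pi_1\times\check\pi_2)$ and
\begin{equation}\label{sym}
\omega_1(-1)^n\gamma(s,\check\pi_2\times\pi_1,\overline\psi)=\omega_2(-1)^n\gamma(s,\pi_1\times\check\pi_2,\psi).
\end{equation}

\begin{theorem}\label{thm-plan}
With the self-dual measures, \eqref{plan} holds for all irreducible supercuspidal representations $\pi_1,\pi_2$ of $GL_n(F)$.
\end{theorem}

\begin{proof}
Using \eqref{lc} twice, and then Theorem \ref{thm-main} and \eqref{sym}, we find
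\[
\mu(s,\pi_1\times\pi_2)=C_\psi(s,\pi_1\times\pi_2)\,C_\psi(-s,\pi_2\times\pi_1)=\gamma(s,\pi_1\times\check\pi_2,\psi)\,\gamma(-s,\check\pi_1\times\pi_2,\overline\psi).
\]
By \eqref{eps}, the product of the two $\varepsilon$-factors is $q^{f(\pi_1\times\check\pi_2,\psi)}$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{JK}, display (1.1) omits the contragredient that appears in Theorem 5.4, and display (1.2) and Theorem 5.22 have the quotients of $L$-functions inverted. The form \eqref{plan} is the one that agrees with the computation at the start of \S5.4 there, and with the pole of $A(s,\pi\times\pi)$ at $s=0$.
\end{remark}

\subsection{The case $\pi_1\cong\pi_2$}
Write $\pi=\pi_1=\pi_2$ and $f_\pi=f(\pi\times\check\pi,\psi)$. The root number of $\pi\times\check\pi$ was determined by Bushnell and Henniart \cite{BH99}. We include a short argument for it.

\begin{corollary}\label{cor-equal}
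For any irreducible supercuspidal representation $\pi$ of $GL_n(F)$,
\[
C_\psi(s,\pi\times\pi)=\omega_\pi(-1)\,q^{f_\pi(\frac12-s)}\frac{L(1-s,\check\pi\times\pi)}{L(s,\pi\times\check\pi)}.
\]
\end{corollary}

\begin{proof}
After an unramified twist, which changes neither side, $\pi$ is unitary. Its Whittaker functions are compactly supported modulo $F^\times U_n$, so both integrals in \eqref{fe} converge at $s=\frac12$. Both are positive when $W'=\overline W\neq0$ and $\Phi$ is the characteristic function of a lattice. Hence $\omega_\pi(-1)^{n-1}\varepsilon(\frac12,\pi\times\check\pi,\psi)>0$. The square of this number is $1$ by \eqref{eps} and \eqref{sym}. Thus
\begin{equation}\label{root}
\omega_\pi(-1)^{n-1}\varepsilon(s,\pi\times\check\pi,\psi)=q^{f_\pi(\frac12-s)},
\end{equation}
and Theorem \ref{thm-main} gives the result.
\end{proof}

\section{Comparison with Types and Covers}\label{sec-types}

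Theorems 5.4 and 5.19 of \cite{JK} express the local coefficient through volumes attached to a cover. To deduce them, we evaluate those volumes. In this section $\psi$ has level one, and $\pi_1,\pi_2$ are unitary and have the same endo-class. We keep the self-dual measures on $N$ and $\overline N$; they form a dual pair in the sense of \cite[\S5.1]{JK}.

\subsection{The data}
Choose extended maximal simple types as in \cite[\S3.2]{JK}. They are built on one simple stratum $[\a,k,0,\beta]$ and one simple character $\theta$, and they contain the restriction of $\psi$. Let $\varpi$ be a uniformizer of $E=F[\beta]$, let $k_E$ be the residue field, of order $q_E$, and put $l=n/[E:F]$ and $q_\a=q_E^l=|\det\varpi|^{-1}$. We use the following facts.

\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item \cite[Chapters 3, 5 and 6]{BK}. The radical of $\a$ is $\p=\varpi\a=\a\varpi$, and the centralizer $\b$ of $E$ in $\a$ is isomorphic to $M_l(\o_E)$. There is an order $\b\subset\mathfrak J\subset\a$ with ideals $\varpi\b\subset\mathfrak H^1\subset\mathfrak J^1\subset\p$ such that $\mathfrak J/\mathfrak J^1\cong M_l(k_E)$. Put $J=\mathfrak J^\times$, $J^1=1+\mathfrak J^1$, $H^1=1+\mathfrak H^1$ and $\tilde J=\varpi^\Z J$. Then $\pi_i=\text{c-Ind}_{\tilde J}^{G_n}\tilde\lambda_i$, where $\tilde\lambda_i|_J$ is irreducible of dimension
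\[
D=[J^1:H^1]^{1/2}\prod_{j=1}^{l-1}(q_E^j-1).
\]
By \cite[(6.2.5)]{BK} and \cite[Proposition 8.1]{JPSS}, $L(s,\pi_i\times\check\pi_i)=(1-q_\a^{-s})^{-1}$.

\item \cite[Theorem 4.4 and \S5]{SP}. Put $\mathcal U=(U_n\cap J)H^1$ and $\mathcal M=(P^1\cap J)J^1$. Then $D=[\mathcal M:\mathcal U]$. There is a $W_i\in\W(\pi_i,\psi)$, supported in $U_n\tilde J$, which is the image of a vector of $\text{c-Ind}\,\tilde\lambda_i$ supported in $\tilde J$. On $\tilde J$ it equals the normalized diagonal matrix coefficient of that vector. It transforms by $\theta$ under $H^1$ on the right, and on $\tilde J$ also on the left. Its restriction to $P^1$ is supported on $U_n(H^1\cap P^1)$.
\end{enumerate}

Put $\LL_r=e_n\b\varpi^r$. These are all the $\b$-lattices of rows. One of them is $e_n\a$, so all are $\a$-stable, and $\LL_r=e_n\p^r$. From $\b\cong M_l(\o_E)$ and the inclusions in (a) we get
\begin{equation}\label{rows}
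[\LL_r:\LL_{r+1}]=q_\a,\qquad e_n\varpi^rJ=\LL_r\smallsetminus\LL_{r+1},\qquad e_n\mathfrak H^1=e_n\mathfrak J^1=\LL_1.
\end{equation}
The numerical invariant $m$ is the largest $r$ such that $\psi(x_1)$ is non-trivial on $\LL_r$.

The cover $J'$ used in \cite{JK} has an Iwahori decomposition with $J'\cap L=J\times J$, $J'\cap N\cong\varpi^{-1}\mathfrak H^1$ and $J'\cap\overline N\cong\varpi\mathfrak J$. The constants occurring there are
\begin{gather*}
V=\vol(J'\cap N)\vol(J'\cap\overline N)=\vol(\mathfrak H^1)\vol(\mathfrak J),\qquad\upsilon=\frac{\vol(\LL_{m+1})}{\vol(\mathcal U)},\\
v_{\w}=\left(\frac{q_\a}{[J'\w J':J']}\right)^{1/2}=\left(\frac{q_\a\vol(J'\cap\overline N)}{\vol(J'\cap N)}\right)^{1/2}.
\end{gather*}
Conjugating $J'$ by an element of $L$ does not change $V$. The denominator of $\upsilon$ is written in \cite{JK} as the volume of $U_n\backslash U_nH^1$, with $U_n\cap J$ given volume one; this is the same number. Finally, for a large integer $t$, the shell integrals of \cite{JK} are
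\[
I_r=\int W_1(g^{-1})W_2(g)\psi(g_{n1})\,dg,
\]
taken over those $g\in U_n\varpi^rJ$ with $g\in\p^{-t}$ and $g^{-1}\in\varpi^{-m}\mathfrak J$.

\subsection{The volume factors}
The relation between $V$ and the conductor in the next lemma goes back to \cite{BHK}. Our proof combines a zeta integral computation in the manner of \cite[\S7]{SP} with the formal degree argument of \cite[\S2]{ILM}.

\begin{lemma}\label{lem-vol}
For $\pi=\pi_i$ we have $q^{-f_\pi}=q_\a^{m+1}$ and $V=\upsilon^{-1}=q_\a^m$.
\end{lemma}

\begin{proof}
By \eqref{rows}, $J$ acts transitively on the non-zero elements of $\LL_0/\LL_1$, and $\mathcal M$ is the stabilizer of the class of $e_n$. Hence $\vol(J)=(q_\a-1)D\vol(\mathcal U)$. On the other hand, $\vol(J)=\vol(\mathfrak J^1)\,q_E^{l(l-1)/2}\prod_{j=1}^l(q_E^j-1)$. Inserting the value of $D$, we get
\begin{equation}\label{volU}
\vol(\mathcal U)^2=q_E^{l^2-l}\vol(\mathfrak J^1)\vol(\mathfrak H^1)=V/q_\a.
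\end{equation}

Put $W=W_i$. By (b), $\langle R(g)W,\overline W\rangle=\langle W,\overline W\rangle W(g)\mathbf 1_{\tilde J}(g)$. Lemma \ref{lem-inv} therefore gives $\langle W,\overline W\rangle\vol(U_n\cap J)=1$. By Schur orthogonality, the integral of $|W|^2$ over $U_n\backslash U_n\varpi^rJ$ is, for every $r$,
\[
b=\frac{\vol(J)}{D\vol(U_n\cap J)}=(q_\a-1)\vol(\mathcal U)\langle W,\overline W\rangle.
\]
Take $\Phi=\mathbf 1_{\LL_0}$ and $g\in U_n\varpi^rJ$. Then $\Phi(e_ng)$ is $1$ if $r\geq0$ and $0$ otherwise, while $\widehat\Phi(y(g))$ is $\vol(\LL_0)$ if $-r\geq m+1$ and $0$ otherwise. Summing over $r$, for $\Re(s)>0$ and $\Re(s)<1$ respectively, gives
\[
Z(s,W,\overline W,\Phi)=\frac b{1-q_\a^{-s}},\qquad\widetilde Z(s,W,\overline W,\Phi)=\frac{b\vol(\LL_{m+1})\,q_\a^{(m+1)s}}{1-q_\a^{s-1}}.
\]
Comparing with \eqref{fe} and \eqref{root}, we obtain $q^{-f_\pi}=q_\a^{m+1}$ and $\vol(\LL_{m+1})=q_\a^{-(m+1)/2}$.

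At $s=0$, \eqref{dual} and the invariance of the pairing give $\widetilde Z(0,W,\overline W,\Phi)=\langle W,\overline W\rangle$. This says that $q_\a\vol(\mathcal U)\vol(\LL_{m+1})=1$, so $\vol(\mathcal U)=q_\a^{(m-1)/2}$. Hence $\upsilon=q_\a^{-m}$, and $V=q_\a^m$ by \eqref{volU}.
\end{proof}

\begin{corollary}[{\cite[Theorems 5.4 and 5.19]{JK}}]
We have $I_r=0$ for $r<m$, and
\begin{align*}
C_\psi(s,\pi_1\times\pi_2)&=\upsilon^{-1}V^{-1}\,\omega_2(-1)^n\gamma(s,\pi_1\times\check\pi_2,\psi),\\
C_\psi(s,\pi\times\pi)&=\vol(J'\cap N)^{-1}\omega_\pi(-1)\,v_{\w}^{-1}\,q^{-f_\pi s}\,\frac{L(1-s,\check\pi\times\pi)}{L(s,\pi\times\check\pi)},
\end{align*}
where $\pi$ is any unramified twist of $\pi_i$. In particular, the exponent left undetermined in \cite[Theorem 5.19]{JK} is $f(\pi\times\check\pi,\psi)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-vol}, $\upsilon V=1$ and $\vol(J'\cap N)v_{\w}=(q_\a V)^{1/2}=q^{-f_\pi/2}$. The two formulas are therefore Theorem \ref{thm-main} and Corollary \ref{cor-equal}.

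Now consider $I_r$. In view of the support of $W_2$, the condition $g\in U_n\varpi^rJ$ may be replaced by $|\det g|=q_\a^{-r}$. The domain is then compact and stable under left multiplication by $J$. Replace $g$ by $kg$ and average over $k\in H^1\cap P^1$. This replaces $W_2(g)$ by the mean of $\overline{\theta(k)}W_2(kg)$. By (b), that mean is a constant multiple of $\int_{U_n\backslash P^1}W_2(pg)\overline{W_2(p)}\,dp$. By Proposition \ref{prop-GK}(b) for $P^1$, this is the inner product of $R(g)W_2$ with $W_2$, which vanishes for $g\notin\tilde J$. So only $g\in\varpi^rJ$ contribute to $I_r$.

On $\varpi^rJ$, the product $W_1(g^{-1})W_2(g)$ is unchanged by $g\mapsto hg$ for $h\in H^1$. As $h$ runs over $H^1$, the row $e_nhg$ runs uniformly over $e_ng+\LL_{r+1}$, by \eqref{rows}. For $r<m$ the mean of $\psi(x_1)$ over this coset is zero, and so $I_r=0$.
\end{proof}

\end{document}
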